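# Exact constraints on the line shape and lifetime of atomic Bloch oscillation at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent experiment found that the quasimomentum peak of Bloch-oscillating atoms decays without broadening, and that its lifetime grows with temperature. We treat both questions in the full many-body dynamics of a deep, strongly tilted 1D lattice. For a non-condensed cloud we prove that atoms leaving the coherent line form a flat background, up to a relative correction no larger than the initial peak phase-space density. This holds at all times and for arbitrary on-site interactions, and it yields a sharp bound on changes of the line shape. We also prove lifetime bounds, with or without a condensate. In a transverse trap, the density-scaled collisional lifetime of a thermal gas cannot fall asymptotically faster than $(\ln T)^{-1/2}$. Without the trap, for a class of repulsive potentials, the collisional lifetime is infinite under an explicit condition that is met at high temperature. A leading-order kinetic calculation locates the temperature at which the lifetime diverges.

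## I. Introduction

Atoms in an optical lattice respond to a constant force by Bloch oscillation (BO) [1]. The period measures the force, and the attainable precision grows with the time over which different lattice sites remain coherent. Thousands of cycles have been followed with weakly interacting atoms [2], and lattice interferometers now hold superpositions for about a minute [3]. In denser Bose gases, interactions damp the signal [4,5].

Existing theories of this damping address particular limits. For a Bose–Einstein condensate (BEC), they describe chaotic dynamics in one dimension [6], mean-field dephasing [7], and collisions that convert the tilt energy into transverse motion [8]. For thermal gases, the Boltzmann equation has been treated near a uniform filling of the band [9]. A master equation for photon scattering damps all intersite coherences at one rate [10]. Most recently, Hough *et al.* modeled a lattice interferometer by a static mean field and observed that prior expansion lengthens its coherence time [11].

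Yin *et al.* [12] measured BO of $^{87}$Rb on both sides of the critical temperature $T_c$. The coherence length stayed near four sites while the peak decayed, which they attributed to transverse atom loss. The lifetime $\tau$ increased with temperature, and its product with the initial density $\rho$ was described by two $T^{-1}$ branches. They left the theoretical explanation open.

In this paper, we derive an exact decomposition of the BO signal and rigorous lower bounds on its lifetime. Neither result uses a mean-field, Markov or weak-coupling approximation for the dynamics within a site. To our knowledge they are the first results of this kind for a thermal cloud with transverse motion. They show that a constant coherence length does not indicate atom loss, and that $\tau\rho\propto T^{-1}$ cannot be the high-temperature law of on-site collisions.

The decomposition builds on the Hermite expansion of a distorted Gaussian signal [13,14], whose operator version gives the maximal correlation of Gaussian states [15]. The lifetime bounds combine the passivity of thermal states [16] with the pseudo-conformal identity [17,18]. Related rigorous results concern mean-field limits, either uniformly in time for a condensate [19] or with errors growing in time at positive temperature [20].

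Section II defines the model, and Sec. III decomposes the signal. Sections IV and V treat the coherence length and the lifetime. Section VI concludes.

## II. Theoretical model

In the frame of the accelerated lattice, a force $F$ offsets neighboring sites by $\Delta=Fd$, where $d$ is the lattice constant. We expand the lowest band in Wannier–Stark states, which diagonalize the tilt and the tunneling $J$ together. Each state $j$ carries a pancake of atoms with transverse field operator $\psi_j(\mathbf r)$. Keeping the interactions within each pancake gives

$$
H=\sum_j\left[\int d^2r\,\psi_j^\dagger\Big(-\frac{\hbar^2\nabla^2}{2m}+U(\mathbf r)-j\Delta\Big)\psi_j+V_j\right],\tag{1}
$$

$$
V_j=\frac12\iint d^2r\,d^2r'\,v(|\mathbf r-\mathbf r'|)\,\psi_j^\dagger(\mathbf r)\psi_j^\dagger(\mathbf r')\psi_j(\mathbf r')\psi_j(\mathbf r).
$$

In the tight-binding limit, the omitted interaction terms have relative amplitude of order $J/\Delta$. This is about $0.01$ for the depth $15E_r$ and period $396\ \mu$s of Ref. [12], where $E_r$ is the recoil energy. "Exact" below refers to Eq. (1) and the following initial state.

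The hold begins at time $t_0$ in a Gaussian mixture of coherent states [21],

$$
\hat\varrho=\mathbb E\,|\alpha\rangle\langle\alpha|,\qquad \alpha=\varphi+\xi,\qquad \mathbb E\,\xi\xi^\dagger=\gamma .\tag{2}
$$

Here $\varphi$ is the condensate wave function, and $\xi$ is a circular complex Gaussian field representing the thermal cloud. This form is exact for a grand-canonical ideal gas and is the Hartree–Fock description of a dilute one. The mean atom numbers are $N_j$ in site $j$ and $N$ in total.

Degeneracy enters through the largest thermal occupation of any orbital, and of any orbital confined to one site:

$$
\bar\nu=\|\gamma\|,\qquad \nu=\max_j\|\gamma_{jj}\|\le\bar\nu,\qquad \bar z=\frac{\bar\nu}{1+\bar\nu},\qquad z=\frac{\nu}{1+\nu}.\tag{3}
$$

We treat Raman selection, free flight and loading as one-body operations. They map $\gamma$ to $X\gamma X^\dagger$ with $\|X\|\le1$, so they preserve the form (2) and cannot increase $\bar\nu$. Hence $\bar z$ is at most the fugacity of the original cloud. For a large, harmonically trapped ideal gas above $T_c$,

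$$
\bar z\le \mathrm{Li}_3(\bar z)\le \mathrm{Li}_3(1)\,(T_c/T)^3 .\tag{4}
$$

Let $\Gamma(t)$ be the one-body density matrix, with blocks $\Gamma_{jj'}$ acting on the transverse coordinate. The BO signal is $f_t=f[\Gamma(t)]$, where

$$
f[X](q)=\frac1N\sum_{j,j'}e^{-iq(j-j')}\,\mathrm{Tr}\,X_{jj'}\tag{5}
$$

and $q\in[-\pi,\pi]$ is the quasimomentum in units of $\hbar/d$. This map sends positive operators to nonnegative functions and block-diagonal operators to constants. The tilt commutes with the rest of $H$ and only translates $f_t$ at the rate $\Delta/\hbar$. That translation is the oscillation itself, and we remove it from now on.

## III. Exact decomposition of the Bloch oscillation signal

This section and the next use only two properties of the dynamics: the sites evolve independently, and the evolution commutes with a global phase rotation. The interaction is otherwise arbitrary. Each site may also have its own phase-insensitive reservoir that scatters or removes atoms. In that case $|\alpha\rangle$ includes the purified reservoir states.

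For an orbital $u$, let $A_u$ be its Heisenberg annihilation operator at time $t$. Define a vector $\Phi(\alpha)$ and an operator $D\ge0$ by

$$
\Phi_u\equiv\langle u,\Phi\rangle=\langle\alpha|A_u|\alpha\rangle,\qquad
\langle u,Du\rangle=\mathbb E\,\big\|(A_u-\Phi_u)|\alpha\rangle\big\|^2 .\tag{6}
$$

Then $\Gamma=\mathbb E\,\Phi\Phi^\dagger+D$. A coherent state is a product over sites and remains one. Therefore $D$ is block diagonal, and $\Phi_j$ depends only on $\alpha_j$.

Write $\xi=\sum_i\sqrt{n_i}\,\zeta_ie_i$, where $n_i>0$ and $e_i$ are the eigenvalues and eigenvectors of $\gamma$, and the $\zeta_i$ are independent standard complex Gaussians. The complex Hermite polynomials $H_{pk}(\zeta)=\zeta^p\bar\zeta^k+\dots$ form a complete orthogonal set [14], with

$$
\mathbb E|H_{pk}|^2=p!\,k!,\qquad \partial_{\bar\zeta}H_{pk}=kH_{p,k-1}.\tag{7}
$$

Since $\|\Phi\|\le\|\alpha\|$, we can expand $\Phi$ in products of these polynomials. Let $\Phi^{pk}$ be the part of total degree $p$ in $\zeta$ and $k$ in $\bar\zeta$. Orthogonality gives

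$$
\Gamma=\sum_{p,k\ge0}\Gamma^{pk}+D,\qquad \Gamma^{pk}=\mathbb E\,\Phi^{pk}\Phi^{pk\dagger}\ge0 .\tag{8}
$$

Our first result is that, at every time, these terms obey the operator inequalities

$$
\boxed{\ \sum_{p,k}\bar z^{-k}\,\Gamma^{pk}\le\Gamma,\qquad \sum_{p,k}z^{-k}\,\Gamma^{pk}_{jj}\le\Gamma_{jj}.\ }\tag{9}
$$

To prove them, let $a_i$ annihilate $e_i$ at time $t_0$, and put $\alpha_i=\langle e_i,\alpha\rangle$. For multi-indices $\mathbf s$, the displaced number states $(a^\dagger-\bar\alpha)^{\mathbf s}|\alpha\rangle/\sqrt{\mathbf s!}$ are orthonormal. Differentiating $\Phi_u=e^{-\|\alpha\|^2}\langle0|e^{\bar\alpha a}A_ue^{\alpha a^\dagger}|0\rangle$ gives

$$
\partial_{\bar\alpha}^{\mathbf s}\Phi_u=\langle\alpha|(a-\alpha)^{\mathbf s}A_u|\alpha\rangle .
$$

Bessel's inequality therefore yields

$$
\sum_{\mathbf s}\frac{|\partial_{\bar\alpha}^{\mathbf s}\Phi_u|^2}{\mathbf s!}\le\big\|A_u|\alpha\rangle\big\|^2 .\tag{10}
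$$

The right side averages to $\langle u,\Gamma u\rangle$. On the left we use $\partial_{\bar\alpha_i}=n_i^{-1/2}\partial_{\bar\zeta_i}$ and Eq. (7). Distinct Hermite products stay orthogonal after differentiation. A product with degrees $k_i$ in $\bar\zeta_i$ contributes its squared norm multiplied by

$$
\prod_i\sum_{s=0}^{k_i}\binom{k_i}{s}n_i^{-s}=\prod_i\Big(1+\frac1{n_i}\Big)^{k_i}\ge\bar z^{-\sum_ik_i}.
$$

This proves the first inequality. If $u$ lies in site $j$, then $\Phi_u$ depends only on $\xi_j$, and we repeat the argument in the eigenbasis of $\gamma_{jj}$. The degrees $(p,k)$ are invariant under unitary changes of the Gaussian variables, so the second inequality follows.

The lowest terms describe coherent propagation. Gaussian integration by parts gives $\Phi^{10}=G\xi$, with $G=\mathbb E\,\partial\Phi/\partial\alpha$. Since $\partial_{\alpha_i}\Phi_u=\langle\alpha|[A_u,a_i^\dagger]|\alpha\rangle$, the blocks of $G$ are the exact retarded Green functions of single pancakes,

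$$
G_j(\mathbf r,\mathbf r')=\big\langle[\psi_j(\mathbf r,t),\psi_j^\dagger(\mathbf r',t_0)]\big\rangle .\tag{11}
$$

We call $f_t^{\rm coh}=f[\Gamma^{00}+G\gamma G^\dagger]$ the coherent line, and its zone average $S(t)$ the coherent fraction. The remaining terms are

$$
f_t^{\rm mix}=\sum_{p\ge2}f[\Gamma^{p0}],\qquad R_t=\sum_{p\ge0,\,k\ge1}f[\Gamma^{pk}],\qquad B_t=f[D],
$$

where $B_t$ is independent of $q$. Subtracting Eq. (8) from Eq. (9) gives $\sum(\bar z^{-k}-1)\Gamma^{pk}\le D$. As $\bar z^{-k}-1\ge1/\bar\nu$ for $k\ge1$,

$$
\boxed{\ f_t(q)=f_t^{\rm coh}(q)+f_t^{\rm mix}(q)+B_t+R_t(q),\qquad 0\le R_t(q)\le\bar\nu B_t .\ }\tag{12}
$$

A selection rule distinguishes the two sides of the transition. Phase symmetry gives $\Phi(e^{i\theta}\alpha)=e^{i\theta}\Phi(\alpha)$. When $\varphi=0$, the same rotation multiplies $\Phi^{pk}$ by $e^{i(p-k)\theta}$. Only $p=k+1$ then survives, so $f^{\rm mix}_t=0$.

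Above $T_c$, all atoms outside the coherent line thus form a background that is flat to relative accuracy $\bar\nu$. By Eq. (4), $\bar\nu$ falls as $(T_c/T)^3$. Below $T_c$ the term $f^{\rm mix}_t$ is allowed. It starts with the amplitude $\bar\varphi\xi^2$, in which two thermal atoms collide and one enters the condensate. For a pure condensate, $\gamma=0$, the background is again exactly flat.

## IV. Longitudinal coherence length during the decay

We now take a non-condensed cloud that is uniform along the lattice, with $\gamma_{j+l,j}=c_l\gamma_\perp$ and $c_0=1$. This describes a long cloud whose longitudinal line is set by velocity selection. The Fourier coefficients of the signal are $C_l(t)=\mathrm{Tr}\,\Gamma_{j+l,j}/N_j$, with initial values $c_l$.

In the eigenbasis of $\gamma_\perp$, corresponding Gaussian variables $\zeta,\zeta'$ of two sites a distance $l$ apart have correlation $c_l$. Wick's theorem gives

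$$
\mathbb E\,H_{pk}(\zeta)\overline{H_{p'k'}(\zeta')}=\delta_{pp'}\delta_{kk'}\,p!\,k!\;c_l^{\,p}\,\bar c_l^{\,k}.
$$

Both sites apply the same function to their own variables, and $D$ has no off-diagonal blocks. For $l\ne0$ we obtain

$$
C_l(t)=c_l\sum_{k\ge0}w_k(t)\,|c_l|^{2k},\qquad w_k=\frac{\mathrm{Tr}\,\Gamma^{k+1,k}_{jj}}{N_j}\ge0,\qquad \sum_k w_kz^{-k}\le1 .\tag{13}
$$

The last relation is the trace of Eq. (9). Since $w_0=S$, it implies $\sum_{k\ge1}w_k\le z(1-S)$, and hence

$$
\boxed{\ S\le\frac{C_l(t)}{c_l}\le S+z\,(1-S)\,|c_l|^2 .\ }\tag{14}
$$

All harmonics therefore decay by nearly the same factor. Their phases are unchanged, so on-site interactions do not shift the Bloch frequency of such a cloud.

The coefficient $z$ cannot be reduced. Take one mode per site, with a Kerr interaction that accumulates the phase $\vartheta$ per pair. Then $\Phi_j=\alpha_j\exp[-(1-e^{-i\vartheta})|\alpha_j|^2]$, and a Gaussian integral over two sites gives

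$$
C_l=\frac{c_l}{[1+\sigma\nu(1+\nu-\nu|c_l|^2)]^2},\qquad \sigma=4\sin^2\frac\vartheta2 .\tag{15}
$$

This is a quantum version of the self-phase modulation of incoherent light [22]. As $\sigma\to0$, we have $1-S\simeq2\sigma\nu(1+\nu)$ and $C_l/c_l-S\simeq2\sigma\nu^2|c_l|^2$, which saturates Eq. (14).

Yin *et al.* fitted their signal with a Lorentzian of momentum width $\delta q$ plus an offset. A periodized Lorentzian has $c_l=e^{-\kappa|l|}$ and coherence length $l_\parallel=2\pi\hbar/\delta q=\pi d/\kappa$. By Eq. (13), it evolves into the sum of three parts:

- a Lorentzian of exactly the original width, with weight $S$;
- a constant offset;
- Lorentzians of widths $3\delta q,5\delta q,\dots$, with total weight at most $z(1-S)$.

The first two parts are their fitting function. For every $l\ge1$, Eqs. (13) and (14) also give

$$
\kappa\le\ln\frac{C_l(t)}{C_{l+1}(t)}\le\kappa+z\,e^{-2\kappa l}\,\frac{1-S}{S}.\tag{16}
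$$

As an example, take $T/T_c=2.5$ and $l_\parallel=4d$, corresponding to their 500 nK cloud. Equation (4) gives $\bar\nu<0.084$. Since $\bar\nu=\nu\sum_lc_l=\nu\coth(\kappa/2)$, we have $z<0.0305$. The coherence length read from Eq. (16) then changes by **less than 1.4%** while $S$ falls from $1$ to $1/e$, whatever the interaction strength.

A stable width is thus expected even when no atom is lost. The offset is what separates the mechanisms. One-body loss keeps coherent states coherent and gives $B_t=0$. Number-conserving scattering gives $B_t\ge(1-z)(1-S)$.

## V. Lifetime of Bloch oscillation as a function of temperature

We define $\tau$ as the holding time at which $S$ first reaches $1/e$. By Sec. III it suffices to study one pancake. We now consider collisions alone and again allow a condensate.

The interaction is repulsive, $v\ge0$, with coupling $g=\int v\,d^2r$. We take $v$ smooth away from the origin, with $v$ and $rv'$ in $L^1\cap L^p$ for some $p>1$, so that the usual virial identities hold. There are two geometries.

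- **Trapped:** $U=m\omega^2r^2/2$. We set $b(t)=1$.
- **Released:** this trap is switched off at $t=0\le t_0$. We set $b(t)=\sqrt{1+\omega^2t^2}$ and assume $rv'\le-2\eta v$ for some $0\le\eta<1$.

Every nonincreasing potential satisfies the last condition with $\eta=0$. The short-range potentials $v\propto r^{-2\eta}e^{-r^2/r_0^2}$ satisfy it with $\eta>0$.

To describe the initial data, propagate the pancake back from $t_0$ to $0$ without interactions. We assume that the resulting reference state has finite oscillator energy, a mean $\varphi_{\rm ref}$, and a covariance bounded by a thermal one:

$$
\gamma_{\rm ref}\le\frac1{e^{\beta(h-\mu)}-1},\qquad h=\frac{\mathbf p^2}{2m}+\frac{m\omega^2r^2}2,\qquad\mu<0 .\tag{17}
$$

With $\beta=1/k_BT$ and $\lambda^2=2\pi\hbar^2\beta/m$, define the density scales

$$
n_T=-\lambda^{-2}\ln(1-e^{\beta\mu}),\qquad n_c=\sup_{\mathbf r,t}\big|(e^{-iht/\hbar}\varphi_{\rm ref})(\mathbf r)\big|^2,\qquad n_*=n_T+n_c .
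$$

Let $N_j\varepsilon$ be the largest oscillator energy that a number-conserving unitary can extract from the reference state. The quantity $\varepsilon$ never exceeds the mean energy per atom. For an ideal-gas Gibbs state, which we call a thermal pancake, passivity gives $\varepsilon=0$ [16].

Our second result is that, for all $t\ge t_0$,

$$
\boxed{\ \sqrt{S(t)}\ge1-x(t),\qquad x(t)=\Omega\int_{t_0}^{t}\frac{dt'}{b(t')^{1+\eta}\,b_0^{1-\eta}},\ }\tag{18}
$$

where $b_0=b(t_0)$ and

$$
\hbar\Omega=\sqrt{2L\,gn_*(gn_*+\varepsilon)},\qquad L=1+\tfrac32\ln(2+125M),\qquad M=\Big(\frac{k_BT}{\hbar\omega}\Big)^2 .
$$

The proof has three steps.

*Comparison with the ideal gas.* Let $\psi^0(\mathbf r,t)$ and $\alpha_t(\mathbf r)$ be the field operator and the amplitude of the pancake, evolved from $t_0$ without interactions. Since $\psi^0|\alpha\rangle=\alpha_t|\alpha\rangle$, the overlap of the two evolutions is

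$$
O(t)=\frac1{N_j}\int d^2r\,\langle\psi^{0\dagger}\psi\rangle=\frac{\mathbb E\langle\alpha_t,\Phi_j\rangle}{N_j}.
$$

Only $\Phi^{00}+\Phi^{10}$ contributes, because $\alpha_t$ is affine in $\xi$. Hence $|O|\le\sqrt S$, and $O(t_0)=1$.

The Heisenberg equations give $i\hbar N_j\dot O=\int\langle\psi^{0\dagger}W\psi\rangle$, where $W=v*\psi^\dagger\psi$ is a positive operator. It satisfies $\int\psi^\dagger W\psi=2V_j$ and $\int W=g\hat N_j$, and $\hat N_j$ is conserved. The Cauchy–Schwarz inequality then gives

$$
(\hbar N_j|\dot O|)^2\le2\langle V_j\rangle_t\;\mathbb E\!\int|\alpha_t|^2\langle\alpha|W|\alpha\rangle
\le2g\langle V_j\rangle_t\;\mathbb E\big[\|\alpha_t\|_\infty^2\|\alpha_t\|^2\big].\tag{19}
$$

*Peak of the free field.* Free expansion is a rescaled oscillator evolution [23]:

$$
|\alpha_t(\mathbf r)|=b^{-1}\big|(e^{-ih\theta/\hbar\omega}\alpha_{\rm ref})(\mathbf r/b)\big|,\qquad \theta=\arctan\omega t .
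$$

Oscillator evolution preserves Eq. (17) and $n_c$. In both geometries it therefore suffices to estimate the reference field $\alpha_{\rm ref}=\varphi_{\rm ref}+\xi$.

The kernel of $e^{-\beta'h}$ is nonnegative and bounded by the free heat kernel, and its trace is at most $(\beta'\hbar\omega)^{-2}$. Expanding Eq. (17) in powers of $e^{\beta\mu}$ shows that $\mathbb E|\xi(\mathbf r)|^2\le n_T$.

Now write $\xi=K\xi'$ with $K=e^{-\beta h/10}$. The kernel of $K$ is at most $10/\lambda^2$ and integrates to at most one. The covariance of $\xi'$ is at most $\sum_{k\ge1}e^{k\beta\mu}e^{-(k-1/5)\beta h}$. Since $k-1/5\ge4k/5$, its density $n'=\mathbb E|\xi'|^2$ obeys

$$
n'(\mathbf r)\le\tfrac54n_T,\qquad \int n'\,d^2r\le\tfrac{25}{16}Mn_T\lambda^2 .
$$

Choose $s=2/(3n_T)$, so that $sn'\le5/6$. Then $\mathbb E(e^{s|\xi'|^2}-1)=sn'/(1-sn')\le6sn'$. The function $e^{s|y|^2}-1$ is convex and vanishes at $y=0$, so Jensen's inequality gives

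$$
e^{s\|\xi\|_\infty^2}-1\le\frac{10}{\lambda^2}\int\big(e^{s|\xi'|^2}-1\big)\,d^2r,
\qquad\text{hence}\qquad
\mathbb E\,e^{s\|\xi\|_\infty^2}\le1+\tfrac{125}2M .
$$

The weight $\chi=\|\alpha_{\rm ref}\|^2/N_j$ has mean one, and Wick's theorem gives $\mathbb E\chi^2\le2$. Thus $\mathbb E\chi\ln\chi\le\ln2$. We apply the entropy inequality $\mathbb E\chi Y\le\mathbb E\chi\ln\chi+\ln\mathbb Ee^Y$ to $Y=s\|\xi\|_\infty^2$ and find $\mathbb E\chi\|\xi\|_\infty^2\le(L-1)n_T$. The triangle and Cauchy–Schwarz inequalities now yield

$$
\mathbb E\big[\|\alpha_t\|_\infty^2\|\alpha_t\|^2\big]\le\frac{N_j}{b^2}\Big(\sqrt{n_c}+\sqrt{(L-1)n_T}\Big)^2\le\frac{Ln_*N_j}{b^2}.\tag{20}
$$

*Interaction energy.* At the start of the hold,

$$
\langle V_j\rangle_{t_0}\le\frac g2\int\mathbb E|\alpha_{t_0}|^4\le g\int\big(\mathbb E|\alpha_{t_0}|^2\big)^2\le\frac{gn_*N_j}{b_0^2}.
$$

In the trap, the total energy is conserved and the oscillator energy can drop by at most $N_j\varepsilon$. Hence $\langle V_j\rangle_t\le N_j(gn_*+\varepsilon)$.

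For the released gas, consider the sum over atoms

$$
I(t)=\sum_a\Big[\frac{\mathbf p_a^2}{2m}+\frac{m\omega^2}2\Big(\mathbf r_a-\frac{\mathbf p_at}m\Big)^2\Big].
$$

This is the oscillator energy conjugated by free evolution. Its mean is thus the oscillator energy of a unitary transform of the reference state, so $\langle I\rangle_t\ge\langle I\rangle_{t_0}-N_j\varepsilon$.

Let $E_{\rm kin}$ be the kinetic energy and $\Pi=\frac12\sum_a(\mathbf r_a\cdot\mathbf p_a+\mathbf p_a\cdot\mathbf r_a)$. Then

$$
I+b^2V_j=b^2(E_{\rm kin}+V_j)+\frac{m\omega^2}2\sum_ar_a^2-\omega^2t\,\Pi .
$$

The virial identities are $\frac d{dt}\langle\frac m2\sum_ar_a^2\rangle=\langle\Pi\rangle$ and $\frac d{dt}\langle\Pi\rangle=\langle2E_{\rm kin}-\sum_{\rm pairs}rv'\rangle$. With energy conservation they give

$$
\frac d{dt}\langle I+b^2V_j\rangle=\omega^2t\Big\langle2V_j+\sum_{\rm pairs}rv'\Big\rangle\le2(1-\eta)\,\omega^2t\,\langle V_j\rangle .
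$$

Set $\mathcal E=\langle I\rangle_t-\langle I\rangle_{t_0}+N_j\varepsilon+b^2\langle V_j\rangle_t$. Then $\mathcal E\ge b^2\langle V_j\rangle_t$, so $\dot{\mathcal E}\le2(1-\eta)(\dot b/b)\,\mathcal E$. Integrating from $\mathcal E(t_0)\le N_j(gn_*+\varepsilon)$ gives

$$
\langle V_j\rangle_t\le\frac{N_j(gn_*+\varepsilon)}{b^{2\eta}\,b_0^{2-2\eta}},\tag{21}
$$

which also covers the trapped case. Inserting Eqs. (20) and (21) into Eq. (19) gives $|\dot O|\le\dot x$. Hence $\mathrm{Re}\,O\ge1-x$, which proves Eq. (18).

The same estimate controls dephasing between unequal pancakes. Summing $N_jO_j$ over sites and applying the Parseval and Cauchy–Schwarz relations in $q$ gives, for any longitudinal profile,

$$
\int_{-\pi}^{\pi}\frac{dq}{2\pi}\sqrt{f_{t_0}(q)\,f_t^{\rm coh}(q)}\ \ge\ 1-\max_jx_j(t).\tag{22}
$$

*Consequences for the lifetime.* The coherent fraction cannot reach $1/e$ until $x$ reaches $1-e^{-1/2}>0.39$. For a trapped thermal pancake this gives

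$$
\tau\,n_T\ge\frac{0.39\,\hbar}{g\sqrt{2L}} .\tag{23}
$$

In the nondegenerate limit the mean areal density is $n_T/2=\rho d$. So $\tau\rho$ is bounded below by a quantity that falls only as $(\ln T)^{-1/2}$, which excludes $T^{-1}$ as an asymptotic law.

For a released gas with any nonincreasing potential and $t_0=0$, we have $x=(\Omega/\omega)\,\mathrm{arsinh}\,\omega t$. Thus $\omega\tau\ge\sinh(0.39\,\omega/\Omega)$. For a thermal pancake this is exponentially large in the inverse density.

For $\eta>0$ the integral in Eq. (18) converges. Put $\omega t=\cot\phi$ and $\Theta=\pi/2-\arctan\omega t_0$. Using $\sin\phi/\sin\Theta\ge\phi/\Theta$,

$$
x(\infty)=\frac\Omega\omega\int_0^\Theta\Big(\frac{\sin\phi}{\sin\Theta}\Big)^{\eta-1}d\phi\le\frac{\Omega\,\Theta}{\eta\,\omega}.\tag{24}
$$

**The collisional lifetime is therefore infinite whenever $\Omega\Theta\le0.39\,\eta\omega$.** For any fixed reference state, condensed or not, a long enough delay $t_0$ meets this condition. For a thermal pancake at fixed $N_j$ and $\omega$, we have $n_T\simeq N_jm\omega^2/2\pi k_BT$ at high temperature. Then $1-S(t)=O(T^{-1}\sqrt{\ln T})$ uniformly in time, and the condition holds above a finite temperature.

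*Leading-order values.* The constants above are conservative. To compare with experiment we evaluate Eq. (11) in kinetic theory, so the rest of this section is a leading-order calculation and not a theorem. It assumes $n\lambda^2\ll1$ and $\hbar\omega,gn\ll k_BT\ll\hbar\omega_\parallel$, where $n$ is the areal density and $\omega_\parallel$ is the on-site frequency.

The low-density self-energy is $\Sigma=2n(\hbar^2/m)\langle\mathcal A\rangle$, averaged over collision partners [24]. The quasi-2D scattering amplitude is [25]

$$
\mathcal A(E)=\frac{4\pi}{4\pi/\tilde g+\ln(0.9\,\hbar\omega_\parallel/\pi E)+i\pi},\qquad \tilde g=a_s\sqrt{\frac{8\pi m\omega_\parallel}{\hbar}},
$$

where $a_s$ is the scattering length and $\tilde g\simeq mg/\hbar^2$. Since $-\mathrm{Im}\,\mathcal A=|\mathcal A|^2/4$, the coherent weight is attenuated along each classical trajectory at the rate

$$
\frac1{\tau_{\rm col}}=-\frac2\hbar\,\mathrm{Im}\,\Sigma=\frac{\hbar n}m\langle|\mathcal A|^2\rangle\simeq\frac{\tilde g^2\hbar n}m .\tag{25}
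$$

At fixed density, $\tau\rho\simeq m/(\hbar\tilde g^2d)$. Temperature enters only through the logarithm, with local exponent $-\tilde g/2\pi$. For Ref. [12], $\tilde g\approx0.42$, so this exponent is about $-0.07$. The condensate decay rate of Ref. [8] in a static tilt is smaller than Eq. (25) by the factor $2J^2/\Delta^2\approx2\times10^{-4}$.

After release, the ballistically expanding Gaussian is locally Maxwellian and so solves the transverse Boltzmann equation. A trajectory is $\mathbf r=\sqrt{k_BT/m\omega^2}\,(\mathbf X+\omega t\,\mathbf Y)$, with independent standard planar Gaussians $\mathbf X$ and $\mathbf Y$. Using $\omega\,dt/b^2=d\theta$,

$$
S=\mathbb E\exp\Big[-2\Lambda\int_{\theta_0}^{\theta}e^{-|\mathbf X\cos\theta'+\mathbf Y\sin\theta'|^2/2}\,d\theta'\Big],\qquad \Lambda=\frac{\tilde g^2N_j\hbar\omega}{4\pi k_BT},\tag{26}
$$

where $\theta_0=\arctan\omega t_0$. At each $\theta'$ the integrand is uniformly distributed on $[0,1]$. Jensen's inequality, applied to the Gaussian average and to the angular average respectively, gives

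$$
e^{-y}\le S\le\frac{1-e^{-2y}}{2y},\qquad y=\Lambda(\theta-\theta_0)\ \xrightarrow{\,t\to\infty\,}\ \frac{T_*}T,\qquad k_BT_*=\frac{\tilde g^2N_j\hbar\omega\,\Theta}{4\pi}.\tag{27}
$$

At fixed $N_j$ and $\omega$, the lifetime thus increases with temperature and diverges between $0.8\,T_*$ and $T_*$. It is the total collisional exponent that scales as $T^{-1}$. The rigorous bound (24) has the same dependence on $N_j$, $T$, $\omega$ and $t_0$, up to the factor $\sqrt L$.

As an illustration, take $10^5$ atoms at 500 nK in the trap of Ref. [12], with its frequencies scaled to give $T_c=200$ nK. Then $\omega\approx2\pi\times85$ Hz and the central pancake holds about 1700 atoms. Even without velocity selection or delay, $T_*\approx150$ nK and $S(\infty)\gtrsim0.73$. Less than 4% of the peak is removed after the first 10 ms.

These numbers point to a one-body origin for the slow decay observed above $T_c$. Photon scattering is a candidate. A 6 MHz linewidth, the 40 GHz detuning and a mean lattice potential energy of $\sqrt{15}\,E_r/2$ give about $7\ \mathrm s^{-1}$. This is comparable to the $14\ \mathrm s^{-1}$ reported at 50 nK. If $\tau$ is nearly independent of density, $\tau\rho$ simply follows $\rho(T)$, including its steep change at $T_c$. Varying the detuning would test this interpretation of the two branches.

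## VI. Conclusion

We have obtained two exact results for Bloch oscillation of an interacting Bose gas at finite temperature. First, above $T_c$, on-site scattering moves atoms from the coherent line into a nearly flat background, with a sharp bound set by the phase-space density. This accounts for the stable coherence length seen in that regime. Second, the collisional lifetime obeys explicit many-body lower bounds. They exclude an asymptotic $T^{-1}$ law for $\tau\rho$ and give a sufficient condition for oscillation that collisions never damp away.

Both results assume decoupled Wannier–Stark sites and a Gaussian initial state. Below $T_c$ they provide a decomposition and a bound but no closed decay curve, and we have not fitted the measured lifetimes. For precision measurement, they show that transverse expansion can reduce collisional damping to a one-time loss of contrast, which a delay before loading makes smaller still.
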